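\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MC}{M_{\rm C}}
\newcommand{\MNC}{M_{\rm NC}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\title{Bottleneck Non-Crossing Matching\\ of Random Red and Blue Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ red points are to be matched to $n$ blue points by straight segments. In the worst case, forbidding crossings increases the length of the longest edge by a factor linear in $n$. We prove that for random points in the unit square the factor is only polylogarithmic: with high probability there is a non-crossing perfect matching all of whose edges have length at most $(\log n)^c/\sqrt n$, for an absolute constant $c$. By the lower bound of Leighton and Shor, this is optimal up to the value of $c$. We obtain a similar bound for every evenly spread set after a small random perturbation, and show that without the perturbation the factor can be $\Omega(\sqrt n)$.
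\end{abstract}

\section{Introduction}

Let $P=R\cup B$ consist of $n$ red and $n$ blue points in the plane. By a \emph{matching} we mean a set of $n$ segments, called edges, that pair the red points with the blue points. It is \emph{non-crossing} if its edges are pairwise disjoint. We write $|M|$ for the total length of a matching $M$, and $bn(M)$ for its \emph{bottleneck}, the largest length of an edge. Let $\MC$ minimize the bottleneck among all matchings, and let $\MNC$ minimize it among the non-crossing ones. This paper is about the ratio $bn(\MNC)/bn(\MC)$.

For uncolored points, Abu-Affash et al.~\cite{ACKT} bounded the corresponding ratio by $2\sqrt{10}$. They also observed that for red and blue points it can be linear in $n$. It is natural to ask whether such a gap is typical, and the basic test case is that of random points in the unit square. There $bn(\MC)$ has order $(\log n)^{3/4}/\sqrt n$, by a theorem of Leighton and Shor~\cite{LS}.

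The usual constructions of a non-crossing matching, by minimizing the total length or by recursive ham-sandwich cuts, are not designed to keep every edge short. The grid method of~\cite{ACKT} does not carry over either. Without colors, a cell needs only a bounded number of edges to its neighbors. With colors, a region of a random set has a surplus of one color comparable to its perimeter, and all of this surplus has to leave the region. Short edges must therefore form dense bundles that overlap along their length and change direction without crossing.

\subsection{Related work}

Efrat et al.~\cite{EIK} showed how to compute $\MC$ in $O(n^{3/2}\log n)$ time, whereas Carlsson et al.~\cite{CARB} proved that computing $\MNC$ is NP-hard. Polynomial algorithms are known for special configurations, such as points in convex position~\cite{BMS,CARB,SS}.

For uniformly random points, Ajtai et al.~\cite{AKT} proved that the minimum total length has order $\sqrt{n\log n}$. The bottleneck bound of Leighton and Shor~\cite{LS} was stated for matching random points to a grid. Garc\'{\i}a Trillos and Slep\v{c}ev~\cite{GS} extended the upper bound to non-uniform densities. Cheng et al.~\cite{COPW} recently showed that the expected bottleneck is asymptotic to a constant times $(\log n)^{3/4}/\sqrt n$, also for two independent samples. All these bottleneck bounds allow crossings, and we have found no comparable bound on $bn(\MNC)$ in the literature.

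Holroyd~\cite{Hol} studied non-crossing matchings of two Poisson processes, motivated by a question of Peres about translation-invariant matchings. He used the fact that a long edge of a length-minimizing matching forces nearby edges to be almost parallel to it. Quantitative forms of this fact appear in our Lemmas~\ref{lem:active} and~\ref{lem:long}. We also borrow height functions from the theory of tilings~\cite{Thu}, and the truncation method for bounding solutions of elliptic equations~\cite{Sta}.

\subsection{Our results}

We first show (Section~2) that spreading the points evenly is not enough: the ratio can be $\Omega(\sqrt n)$ even when every cell of a grid contains two or three points. In Section~3 we prove that it is enough if, in addition, the points are in a quantitative general position in sufficiently many places. For such sets, any matching with short edges can be replaced by a non-crossing matching with short edges and no greater total length. In Section~4 we deduce our two main results.
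\begin{enumerate}
\item For random points in the unit square, with high probability,
\[ bn(\MNC)\le (\log n)^c/\sqrt n .\]
\item Suppose that every cell of a grid of side $\lambda$ in a square contains between $1$ and $m$ points, and that $bn(\MC)\le\lambda$. After a random perturbation of size $\sigma\le\lambda$, with high probability, $bn(\MNC)\le\lambda(2m\lambda\sigma^{-1}\log n)^c$.
\end{enumerate}
The constant $c$ that we obtain is very large. Our proof uses a fixed-point theorem and does not give a polynomial-time algorithm. Logarithms are to base $2$.

\section{A Lower Bound for Evenly Spread Points}

\begin{theorem}\label{thm:lower}
For every integer $k\ge2$ there are $n=k^2+1$ red and $n$ blue points in $[0,k]^2$, no three collinear, such that every unit cell contains two or three points, $bn(\MC)\le2$, and $bn(\MNC)\ge k-1$.
\end{theorem}

\begin{proof}
Place a red point $r_0$ near $(0.1,0.9)$, a blue point $b_0$ near $(k-0.1,0.9)$, and a \emph{site} near the center of each cell. Choose these $k^2+2$ points with distinct $y$-coordinates and with no three collinear. Replace each site $z$ by a red point $z-(\eps,0)$ and a blue point $z+(\eps,0)$, for a sufficiently small $\eps>0$.

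To get bottleneck at most $2$, match $r_0$ to the blue point of the first site in the bottom row, the red point of this site to the blue point of the next one, and so on until $b_0$. Match the two points of every other site to each other.

Now consider a non-crossing matching. Starting at $r_0$, alternately follow an edge and switch to the red point of the site just reached. We obtain a polygonal path $r_0,z_1,\ldots,z_j,b_0$ through distinct sites, which is simple because $\eps$ is small. Suppose that $j\ge1$. Every site is above both $r_0$ and $b_0$ or below both, so after a reflection we may assume that the highest vertex of the path is a site $z_i$.

Just below $z_i$, the incoming segment lies to the left of the outgoing one. Otherwise the part of the path from $r_0$ to $z_i$, extended by a leftward ray at $r_0$ and an upward ray at $z_i$, would separate the beginning of the outgoing segment from $b_0$. But the incoming edge ends at $z_i+(\eps,0)$ and the outgoing edge starts at $z_i-(\eps,0)$, so these two edges cross. Hence $j=0$, and the matching contains the edge $r_0b_0$.
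\end{proof}

\section{Removing the Crossings}

In this section $P$ lies in $Q=[0,N]^2$, where $N$ is an integer, and no three points of $P$ are collinear. Edges are directed from red to blue. We write $t(p,q)$ for the unit vector pointing from $p$ to $q$.

A closed disk of radius $\ell$ is \emph{generic} if the points of $P$ in it are at least $\ell^{-20}$ apart, and
\[ |t(p,q)-t(p',q')|\ge\ell^{-20} \]
for any two different ordered pairs $(p,q)$ and $(p',q')$ of these points. We say that $P$ is \emph{$K$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] Every closed unit cell of $Q$ contains at least $1$ and at most $K$ points of $P$.
\item[(R2)] For every integer $\ell\ge K$, every segment of length $K\ell$ in $Q$ contains the center of a generic disk of radius $\ell$.
\end{enumerate}

Let $P$ be $K$-regular, where the integer $K$ is at least $\log n$ and at least a sufficiently large absolute constant $K_0$. Let $M_0$ be a matching with $bn(M_0)\le1$. Our goal is a non-crossing matching with bottleneck $K^{O(1)}$. Unless stated otherwise, $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants.

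The idea is to take a minimum-cost matching, where the cost of an edge is its length plus a term induced by a weak ``magnetic field''. The field pushes the matching towards $M_0$. However, cheapest paths bend when they pass through a field, and then the usual uncrossing argument fails. We therefore switch the field off along all cheapest paths. It still affects the matching, because the cost depends on the side on which the edges pass it. In Stage~1 we find a matching and a field that are consistent with each other in this sense. In Stage~2 we show that enough of the field survives to keep all edges short.

We use the following parameters, each a fixed power of $K$ up to a constant factor:
\[
\begin{gathered}
\ell_1=K^5,\quad \ell_2=\ell_1^{100},\quad \delta_i=\ell_i^{-20}\ (i=1,2,3),\quad L=\ell_2/4,\quad D=4K\ell_2,\\
\beta=\delta_2^{10},\quad \Delta=\beta^{-4},\quad \ell_3=\beta^{-5},\quad X=\delta_3^{-4},\quad \Lambda=X^5 .
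\end{gathered}
\]
A matching of minimum total length is non-crossing, and if $N<\Lambda$ its bottleneck is at most $2\Lambda$. So assume that $N\ge\Lambda$, and divide $Q$ into equal square \emph{blocks} of side between $D$ and $2D$.

We also set aside some thin strips in which there will be no field. A \emph{strip} is the closed $20$-neighborhood of a segment.

\begin{lemma}\label{lem:strips}
There is a finite union $\Gamma$ of strips such that (i) each block is within distance $1$ of $O(1)$ of the strips, and (ii) every red--blue segment of length at least $\Lambda$ contains a segment of length $X$ whose $10$-neighborhood lies in $\Gamma$.
\end{lemma}

\begin{proof}
Cover $Q$ by a grid of squares of side $X$. For each square, independently, take the strip around a segment of length $X$ whose center is uniform in the square and whose direction is uniform. Property~(i) holds since $D<X$.

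Let $e$ be a segment of length at least $\Lambda$. Choose $\Omega(X^4)$ points on $e$, in different squares and at distance at least $X$ from the ends of $e$. For each such point $z$, with probability $\Omega(X^{-3})$ the random segment of its square has its center within distance $1$ of $z$ and makes an angle of at most $1/X$ with $e$. In that case the part of $e$ of length $X$ centered at $z$ is as required. So (ii) fails for $e$ with probability $\exp(-\Omega(X))<n^{-2}$, and there are only $n^2$ red--blue segments.
\end{proof}

\subsection{Stage 1}

A \emph{fractional matching} $x$ assigns nonnegative weights $x_e$ to the red--blue segments, with total weight $1$ at every point. Segments of positive weight are its \emph{support edges}. Put $y_e=x_e-1$ for $e\in M_0$ and $y_e=x_e$ otherwise. The weights $y_e$ sum to zero at every point, so they form a cycle. Its winding number is the \emph{height}
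\[ h(z)=\frac1{2\pi}\sum_e y_e\,\theta_e(z), \]
where $\theta_e(z)$ is the signed angle subtended by $e$ at $z$. The height vanishes outside $Q$ and is constant on each face of the arrangement formed by $M_0$ and the support edges. It changes by $y_e$ when $e$ is crossed from right to left.

Given $x$ and a $1$-Lipschitz function $g:Q\to[0,\beta]$, define the \emph{field}
\[
f(z)=\begin{cases} g(z)\cdot\max\{-1,\min\{1,h(z)\}\} & \text{if } z\in Q\setminus\Gamma,\\ 0&\text{otherwise.}\end{cases}
\]
For $p,q\in Q$, let $A(pq)$ be the integral of $f$ over the triangle $opq$, where $o$ is the origin, with a minus sign if the triangle is oriented clockwise. All paths below are polygonal and lie in $Q$, and we extend $A$ to them additively. For a closed path, $A$ is the integral of $f$ weighted by the winding number. In particular,
\begin{equation}\label{eq:tri}
|A(pq)+A(qs)-A(ps)|\le\int_{pqs}|f|\le\beta\cdot{\rm area}(pqs).
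\end{equation}
Finally, set $\cost(\gamma)=|\gamma|+A(\gamma)$, where $|\gamma|$ is the length of $\gamma$.

In the next lemma, (a) and (b) say that $x$ has minimum cost, even if edges may be replaced by paths. Property~(c) says that $g$ is below its maximum only at points that lie on a nearly cheapest path.

\begin{lemma}\label{lem:fix}
There exist $x$, $g$, and functions $U,W:Q\to\mathbb R$ with the following properties.
\begin{enumerate}
\item[(a)] $U(q)-U(p)\le\cost(pq)$ and $W(q)-W(p)\le\cost(pq)$ for all $p,q\in Q$.
\item[(b)] $U=W$ on $P$, and $U(b)-U(r)=\cost(rb)$ for every support edge $rb$.
\item[(c)] If $g(v)<\beta$, then there are $p,q\in Q$ within distance $L$ of $v$ such that $p$ is red or $|pv|=L$, $q$ is blue or $|vq|=L$, and
\[ W(q)-U(p)\ge\cost(pv)+\cost(vq)-2\beta L^2 .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, which will later tend to $0$. In this proof, implied constants may depend on $N$ and $K$, but not on $\eps$. For every field we have $|A(pq)|\le\beta N|pq|$, so there is a constant $C$ with $|\cost(pq)|\le C$ for all segments and all fields.

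\medskip\noindent\textbf{The fixed point.}
Consider the set of triples $(x,u,g)$, where $x$ and $g$ are as above and $u\in[-3C,3C]^P$. It is convex, and it is compact when $g$ is given the uniform norm. For a path $\gamma$ from a red point $r$ to a blue point $b$, put
\[ \rho(\gamma)=\cost(\gamma)+u(r)-u(b)+(\eps|\gamma|)^2 .\]
Using the costs determined by $x$ and $g$, map $(x,u,g)$ to the set of all triples $(x',u',g')$ such that:
\begin{itemize}
\item $x'$ is a fractional matching of minimum cost;
\item $u'\in[-3C,3C]^P$ is an optimal dual solution, that is, it maximizes $\sum_b u'(b)-\sum_r u'(r)$ subject to $u'(b)-u'(r)\le\cost(rb)$ for all $r,b$;
\item $g'(z)$ is $\inf_\gamma\bigl(\rho(\gamma)+\dist(z,\gamma)\bigr)$, truncated to $[0,\beta]$.
\end{itemize}
In any optimal dual solution every point lies on a tight edge. So the red values differ by at most $2C$, and a translate of the solution lies in the cube. The function $g'$ is $1$-Lipschitz. Hence the image is nonempty and convex.

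The field depends continuously on $(x,g)$ in the uniform norm. Since $\rho(\gamma)\ge(\eps|\gamma|)^2-\beta N|\gamma|-6C$, only paths of bounded length matter in the infimum, so $g'$ depends continuously on $(x,u,g)$. Limits of optimal solutions are optimal, and thus the map has a closed graph. By the theorem of Fan and Glicksberg~\cite{Fan,Gli}, a set-valued map with closed graph and nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point. Let $(x,u,g)$ be one. Then $u(b)-u(r)\le\cost(rb)$ for all $r,b$, with equality on support edges.

\medskip\noindent\textbf{No path is too cheap.}
We claim that
\begin{equation}\label{eq:nonneg}
\rho(\gamma)\ge0\quad\text{for every path $\gamma$ from a red point to a blue point.}
\end{equation}
Suppose that $\gamma:[0,1]\to Q$ goes from $r$ to $b$ and $\rho(\gamma)=-\mu<0$. Let $\gamma_s$ go straight from $r$ to $\gamma(s)$ and then follow $\gamma$. Take the largest $s$ with $\rho(\gamma_s)\le-\mu$. Then $s<1$, since $\gamma_1$ is the segment $rb$. By the definition of $g$, the field vanishes within distance $\mu$ of $\gamma_s$. For $s'$ slightly larger than $s$, the path $\gamma_{s'}$ arises from $\gamma_s$ by replacing two sides of a triangle in this neighborhood by the third side. This preserves $A$ and does not increase the length. So $\rho(\gamma_{s'})\le-\mu$, a contradiction.

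\medskip\noindent\textbf{The potentials.}
Define
\[
U(z)=\inf\bigl(u(r)+\cost(\gamma)+(\eps|\gamma|)^2\bigr),\qquad
W(z)=\sup\bigl(u(b)-\cost(\gamma)-(\eps|\gamma|)^2\bigr).
\]
The infimum is over paths $\gamma$ from any red point $r$ to $z$, and the supremum is over paths from $z$ to any blue point $b$.

A path of length at most $1/(2\eps)$ extends by two segments to a red--blue path of length at most $1/\eps$, so by~\eqref{eq:nonneg} its cost is at least $-8C-1$. Cutting an arbitrary path into such pieces gives $\cost(\gamma)\ge-O(1+\eps|\gamma|)$. Therefore $U$ and $W$ are bounded uniformly in $\eps$, and only paths with $\eps|\gamma|=O(1)$ matter in their definitions. Adding a segment $pq$ to such a path increases $(\eps|\gamma|)^2$ by $O(\eps|pq|)$. Hence (a) holds up to an error of $O(\eps|pq|)$. Moreover, by~\eqref{eq:nonneg} and by considering paths of length zero,
\begin{equation}\label{eq:ends}
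U(r),W(r)\le u(r)\quad(r\in R),\qquad U(b),W(b)\ge u(b)\quad(b\in B).
\end{equation}

Now let $g(v)<\beta$. Choose $\gamma$ with $\rho(\gamma)+\dist(v,\gamma)<\beta$, and let $z$ be a point of $\gamma$ nearest to $v$. By~\eqref{eq:nonneg}, both $\rho(\gamma)$ and $|vz|$ are less than $\beta$. Follow $\gamma$ backward from $z$ until it reaches distance $L$ from $v$ or its red end, and call this point $p$. Define $q$ in the same way, going forward. Using the parts of $\gamma$ before $p$ and after $q$ in the definitions of $U$ and $W$, we get
\[ W(q)-U(p)\ge\cost(\gamma[p,q])-\beta .\]
Insert into $\gamma[p,q]$ the detour from $z$ to $v$ and back, which costs less than $2\beta$. We obtain a path $\gamma'$ from $p$ to $v$ and a path from $v$ to $q$, both within distance $L$ of $v$. Applying~\eqref{eq:tri} to triangles with apex $v$ gives $A(\gamma')\ge A(pv)-\beta L|\gamma'|/2$. Since $\beta L\le1$ and $|\gamma'|\ge|pv|$, it follows that $\cost(\gamma')\ge\cost(pv)-\beta L^2/2$. The same holds for the second path. As $3\beta\le\beta L^2$, this proves (c).

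\medskip\noindent\textbf{The limit.}
The functions $U$ and $W$ are uniformly bounded and equicontinuous. Let $\eps\to0$ along a sequence on which $x,u,g,U,W$ converge uniformly. Then the costs of segments converge uniformly as well. In the limit (a) holds exactly, \eqref{eq:ends} remains true, and so does (c), by compactness of the choices of $p$ and $q$. For a support edge $rb$ of the limit,
\[ \cost(rb)=u(b)-u(r)\le U(b)-U(r)\le\cost(rb). \]
By~\eqref{eq:ends}, $U=u$ at $r$ and at $b$, and likewise $W=u$ there. Every point of $P$ is on a support edge, so (b) follows.
\end{proof}

From now on $x,g,U,W$ are those of Lemma~\ref{lem:fix}. By (a) and (b),
\begin{equation}\label{eq:tight}
U(q)-U(p)=\cost(pq)\quad\text{for every forward subsegment $pq$ of a support edge.}
\end{equation}

\begin{lemma}\label{lem:plane}
Two support edges can meet only at a common endpoint.
\end{lemma}

\begin{proof}
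Otherwise they cross at a point $z$, with an angle $\theta\in(0,\pi)$ between their directions. Take $p$ on the first edge at distance $s$ before $z$, and $q$ on the second at distance $s$ after $z$. By~\eqref{eq:tight} and (a), $\cost(pz)+\cost(zq)\le\cost(pq)$. By~\eqref{eq:tri} this gives $2s\le2s\cos(\theta/2)+\beta s^2$, which is false for small $s$.
\end{proof}

\subsection{Stage 2}

It remains to bound the lengths of the support edges. We do this in three parts.

\subsubsection{Part 1: Where the field survives}

For three distinct points put $\ex(p,q,s)=|pq|+|qs|-|ps|$. The law of cosines gives
\[ (|pq|+|qs|)^2-|ps|^2=|pq|\,|qs|\,|t(p,q)-t(q,s)|^2, \]
and therefore
\begin{equation}\label{eq:ex}
\ex(p,q,s)\ge\tfrac14\min\{|pq|,|qs|\}\,|t(p,q)-t(q,s)|^2 .
\end{equation}
In particular, $\ex(p,q,s)\ge\delta_i^3/4$ for distinct points of $P$ in a generic disk of radius $\ell_i$.

\begin{lemma}\label{lem:active}
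Let $\D_2\subseteq Q$ be a generic disk of radius $\ell_2$. Let $\D_1$ be a generic disk of radius $\ell_1$ whose center $z_0$ is within distance $\ell_2/2$ of the center of $\D_2$. If $\D_1$ contains two support edges $rb$ and $r'b'$ with four distinct endpoints, then $g(v)=\beta$ for some $v\in\D_1$.
\end{lemma}

\begin{proof}
Put $\tau=\beta\ell_2^2\le\delta_2^9$ and $\eta=\delta_2^4$. All points in this proof are within distance $\ell_2/2$ of $z_0$, and hence in $\D_2$. Let $\tilde U(z)=U(z)-A(z_0z)$ and $\tilde W(z)=W(z)-A(z_0z)$, and write $u$ for their common value on $P$. By~\eqref{eq:tri}, $A(pq)$ differs from $A(z_0q)-A(z_0p)$ by at most $\tau/8$. So Lemma~\ref{lem:fix} gives:
\begin{enumerate}
\item[(i)] $\tilde U(q)-\tilde U(p)\le|pq|+\tau$ and $\tilde W(q)-\tilde W(p)\le|pq|+\tau$.
\item[(ii)] $u(b)-u(r)\ge|rb|-\tau$ and $u(b')-u(r')\ge|r'b'|-\tau$.
\item[(iii)] If $v\in\D_1$ and $g(v)<\beta$, then the points $p,q$ of (c) satisfy $\tilde W(q)-\tilde U(p)\ge|pv|+|vq|-\tau$.
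\end{enumerate}
Suppose that $g<\beta$ throughout $\D_1$. Apply (iii) to the point $v=r+\eta\,t(r,r')$ of the segment $rr'$.

We first show that $p\ne r$. If $p=r$, then (i) and (iii) give $\ex(r,v,q)\le2\tau$. Since $q$ is blue or at distance $L$ from $v$, we have $|vq|\ge\eta$. By~\eqref{eq:ex}, $|t(r,v)-t(v,q)|\le\sqrt{8\tau/\eta}\le\delta_2^2$. The direction $t(r,q)$ lies between these two directions, so
\[ |t(r,q)-t(r,r')|\le\delta_2^2 .\]
As $\D_2$ is generic, $q$ is not blue, and so $|vq|=L$. Thus $r'$ is within distance $2\ell_1\delta_2^2$ of the point of the segment $rq$ at distance $|rr'|$ from $r$. Using (i) and (iii),
\[ u(r')\ge\tilde W(q)-|r'q|-\tau\ge u(r)+|rq|-|r'q|-2\tau\ge u(r)+|rr'|-2\ell_1\delta_2^2-2\tau .\]
Together with (ii) for $r'b'$ and (i) for the pair $r,b'$, this gives $\ex(r,r',b')\le2\ell_1\delta_2^2+4\tau<\delta_1^3/4$. This contradicts the genericity of $\D_1$.

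Next we show that $p$ is far away and almost on the line of $rb$. By (i), $\tilde W(q)\le u(r)+\eta+|vq|+\tau$. So (iii) gives
\begin{equation}\label{eq:back}
u(r)-\tilde U(p)\ge|pv|-\eta-2\tau\ge|pr|-3\eta .
\end{equation}
Together with (ii) for $rb$ and (i) for the pair $p,b$, this gives $\ex(p,r,b)\le4\eta<\delta_2^3/4$. As $\D_2$ is generic and $p\ne r$, the point $p$ is not red. Hence $|pv|=L$ and $|pr|\ge\ell_2/5$. Writing $t=t(r,b)$, we get from~\eqref{eq:ex} that $|t(p,r)-t|\le\sqrt{16\eta/\delta_1}\le\delta_2$. Therefore
\[
|pb'|\le|pr|+t(p,r)\cdot(b'-r)+\frac{|rb'|^2}{2|pr|}\le|pr|+t\cdot(b'-r)+2\ell_1\delta_2+\frac{10\ell_1^2}{\ell_2}.
\]
Put $\kappa=11\ell_1^2/\ell_2$. By (i) for the pair $p,b'$ and by~\eqref{eq:back},
\[ u(b')\le u(r)+t\cdot(b'-r)+\kappa .\]

Statements (i)--(iii) are preserved if we exchange the colors, exchange the roles of $p$ and $q$, and replace $(\tilde U,\tilde W)$ by $(-\tilde W,-\tilde U)$. So the same argument, applied to the point $b+\eta\,t(b,b')$, gives
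\[ u(r')\ge u(b)+t\cdot(r'-b)-\kappa .\]
Subtracting the last two inequalities and using (ii), we obtain
\[ |r'b'|-t\cdot(b'-r')\le2\tau+2\kappa\le23\ell_1^{-98}. \]
But the left side equals $\frac12|r'b'|\,|t(r',b')-t|^2$, which is at least $\frac12\delta_1^3=\frac12\ell_1^{-60}$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:block}
Every block $Z$ has at least one of the following properties.
\begin{enumerate}
\item $Z\setminus\Gamma$ contains a disk of radius $\beta/2$ on which $g\ge\beta/2$.
\item $\sum_{e\notin M_0}x_e\,|e\cap Z|=\Omega(K^2D^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Applying (R2) to a segment centered at the center of $Z$, we find a generic disk $\D_2\subseteq Z$ of radius $\ell_2$. The concentric square of side $\ell_2/2$ contains $\Omega(\ell_2^2/(K\ell_1^2))$ disjoint rectangles of size $2K\ell_1\times4\ell_1$. By (R2), each of them contains a generic disk of radius $\ell_1$. By Lemma~\ref{lem:strips}(i), only $O(\ell_2/\ell_1)$ of these disks are within distance $1$ of $\Gamma$. We discard those, which leaves $\Omega(\ell_2^2/(K\ell_1^2))$ disks.

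If a remaining disk contains two support edges with four distinct endpoints, then the first property follows from Lemma~\ref{lem:active}, because $g$ is $1$-Lipschitz.

Otherwise, in each remaining disk $\D_1$, the support edges contained in $\D_1$ form a star, and so have total weight at most $1$. By (R1), there are $\Omega(\ell_1^2)$ points of $P$ within distance $\ell_1/2$ of the center of $\D_1$. Every other support edge at one of these points has length at least $\ell_1/2$ inside $\D_1$, and hence is not in $M_0$. So $\D_1$ contributes $\Omega(\ell_1^3)$ to the sum. The total is $\Omega(\ell_1\ell_2^2/K)=\Omega(K^2D^2)$.
\end{proof}

\subsubsection{Part 2: Bounding the height}

\begin{lemma}\label{lem:height}
We have $\sum_e x_e|e|\le|M_0|$, and $|h|=O(K\Delta)$ on every face.
\end{lemma}

\begin{proof}
Cut the support edges and the edges of $M_0$ at their crossing points into directed \emph{arcs}. For an arc $\alpha=pq$ put $\omega(\alpha)=U(q)-U(p)-A(pq)$. By Lemma~\ref{lem:fix}(a), $|\omega(\alpha)|\le|\alpha|$. By~\eqref{eq:tight}, $\omega(\alpha)=|\alpha|$ if $\alpha$ is on a support edge.

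For $a\ge0$ let $G={\rm sign}(h)\max\{|h|-a,0\}$, and let $j_\alpha$ be the value of $G$ on the left of $\alpha$ minus its value on the right. If $\alpha$ lies on $e$, then $j_\alpha$ is between $0$ and $y_e$. The chain $\sum_\alpha j_\alpha\alpha$ is the sum of the oriented boundaries of the faces, each weighted by its value of $G$. So the terms involving $U$ cancel in $\sum_\alpha j_\alpha\omega(\alpha)$, and this sum equals $-\int fG$. Consequently,
\begin{equation}\label{eq:energy}
\sum_{\alpha\text{ not on }M_0}j_\alpha|\alpha|+\int fG\ \le\ \sum_{\alpha\text{ on }M_0}|j_\alpha|\,|\alpha| .
\end{equation}
All the terms on the left, and the integrand $fG$, are nonnegative. For $a=0$ we have $j_\alpha=y_e$, and~\eqref{eq:energy} gives the first assertion.

Let $m(a)$ be the number of blocks that meet the closure of $\{|h|>a\}$. By (R1), the length of $M_0$ inside a block is $O(KD^2)$. So the right side of~\eqref{eq:energy} is $O(KD^2m(a))$.

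Now let $Z$ be one of the blocks counted by $m(a+2\Delta)$, and let $Z'$ be its open $1$-neighborhood. We claim that the $2$-neighborhood of $Z$ contributes $\Omega(K^2D^2)$ to the left side of~\eqref{eq:energy}. There are two cases.

\medskip\noindent\textbf{Case 1:} $|h|\ge a+\Delta$ on all faces that meet $Z'$. Then $j_\alpha=y_e$ for every arc $\alpha$ that meets $Z$, where $e$ is the edge containing $\alpha$. Also, $fG\ge g\Delta$ on $Z\setminus\Gamma$. If $Z$ has the first property in Corollary~\ref{cor:block}, then $\int_Z fG\ge\Delta\beta^3/3\ge K^2D^2$. If it has the second, then the arcs give the required contribution.

\medskip\noindent\textbf{Case 2:} there are $z_1,z_2\in Z'$ with $|h(z_1)|<a+\Delta$ and $|h(z_2)|>a+2\Delta$. We may assume that the segment $z_1z_2$ avoids the vertices of the arrangement. Along this segment, $h$ changes by at most $1$ at each crossing. So the edges crossed with $|h|\ge a+\Delta$ on both sides have $\sum|y_e|\ge\Delta-1$. By (R1), edges of length at most $1$, which include those of $M_0$, account for only $O(KD^2)$ of this sum.

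Each of the other edges $e$ is a support edge outside $M_0$, and contains a unit segment through its crossing point with $z_1z_2$. By Lemma~\ref{lem:plane}, this unit segment is crossed only by edges of $M_0$, and there are $O(K)$ of them. Hence $|h|>a+1$ on both sides along its whole length, and $j_\alpha=x_e$ there. The contribution is at least $\Delta-O(KD^2)\ge K^2D^2$.

\medskip
This proves the claim. A point lies in the $2$-neighborhoods of at most four blocks. So~\eqref{eq:energy} yields $m(a+2\Delta)=O(m(a)/K)$, and hence $m(a+2\Delta)\le m(a)/2$. By (R1), $m(0)\le N^2\le8n$. It follows that $|h|\le2\Delta(\log(8n)+1)=O(K\Delta)$.
\end{proof}

\subsubsection{Part 3: Excluding long edges}

\begin{lemma}\label{lem:long}
Every support edge has length less than $\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:strips}(ii), some support edge has a forward subsegment $pq$ of length $X$ such that $f=0$ on the $10$-neighborhood $S$ of $pq$. By (R2), the middle third of $pq$ contains the center $z_0$ of a generic disk $\D_3$ of radius $\ell_3$. Since $S$ is convex, \eqref{eq:tri} shows that $V(z)=U(z)-A(z_0z)$ is $1$-Lipschitz on $S\cap Q$. By~\eqref{eq:tight}, $V$ increases at unit rate along support edges in $S$.

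Use coordinates $(\xi,\zeta)$ with origin $z_0$ and with the $\xi$-axis in direction $t=t(p,q)$. Let $T$ be a rectangle $|\xi|\le\xi_0$, $|\zeta|\le\zeta_0$, where $\xi_0\in[\ell_3/2,\ell_3/2+1]$ and $\zeta_0\in[4,5]$. Choose it so that its boundary avoids the vertices of the arrangement and its corners avoid the edges.

Let $e$ be a support edge that meets $T$, and let $t'$ be its direction. Either $e$ lies in $\D_3$ or it has length at least $\ell_3/3$, so in both cases $|e|\ge\delta_3$. Take a forward subsegment $ss'$ of $e$ of length $\delta_3$ that meets $T$. The points $s,s'$ have $|\zeta|\le6$, and their $\xi$-coordinates differ from those of $p$ and $q$ by at least $X/4$. Hence
\[ \delta_3=V(s')-V(s)\le|ps'|+|sq|-|pq|\le t\cdot(s'-s)+144/X .\]
That is, $\frac12\delta_3|t'-t|^2\le144\delta_3^4$, and so
\begin{equation}\label{eq:par}
|t'-t|\le\delta_3/3 .
\end{equation}
Since $\D_3$ is generic, at most one support edge that meets $T$ lies in $\D_3$.

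The cells of $Q$ that meet $pq$ near $z_0$ contain $\Omega(\ell_3)$ points of $P$ with $|\xi|\le\ell_3/4$ and $|\zeta|\le2$. With at most one exception, the support edges at these points leave $\D_3$. By~\eqref{eq:par}, they leave $T$ through its short sides. So one short side of $T$ is crossed by support edges of total weight $\Omega(\ell_3)$. Again by~\eqref{eq:par}, all support edges that cross this side do so in the same direction. Only $O(K)$ edges of $M_0$ cross it. Thus the heights at its two ends differ by $\Omega(\ell_3)=\Omega(\Delta/\beta)$, contradicting Lemma~\ref{lem:height}.
\end{proof}

We can now state the result of this section.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0$ and $K_0$ with the following property. Let $K\ge\max\{K_0,\log n\}$ be an integer, let $P$ be $K$-regular with no three points collinear, and let $M_0$ be a matching of $P$ with $bn(M_0)\le1$. Then $P$ has a non-crossing matching $M$ with $bn(M)\le K^{c_0}$ and $|M|\le|M_0|$.
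\end{theorem}

\begin{proof}
The case $N<\Lambda$ was handled above. Otherwise, by Birkhoff's theorem, $x$ is a convex combination of matchings that consist of support edges. Let $M$ be the shortest of them. It is non-crossing by Lemma~\ref{lem:plane}, it satisfies $|M|\le|M_0|$ by Lemma~\ref{lem:height}, and $bn(M)<\Lambda$ by Lemma~\ref{lem:long}.
\end{proof}

\section{Random and Perturbed Points}

We apply Theorem~\ref{thm:main} to two random models. In both, almost surely no three points are collinear, and regularity comes from the next lemma.

\begin{lemma}\label{lem:random}
Let $K\ge\max\{K_0,\log n\}$, with $K_0$ sufficiently large. Suppose that the points of $P$ are independent, that each is confined to a fixed subset of $Q$ of diameter at most $2$ and has density at most $K$, and that (R1) holds almost surely. Then $P$ is $K$-regular with probability at least $1-n^{-10}$.
\end{lemma}

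\begin{proof}
Fix an integer $\ell\ge K$ and put $\delta=\ell^{-20}$. Call a disk of radius $\ell+1$ \emph{bad} if its points violate one of the conditions for genericity with threshold $\delta$. By (R1), only $O(K\ell^2)=O(\ell^3)$ of the points can fall into a given disk.

Two given points are within distance $\delta$ with probability $O(K\delta^2)$. Given two different ordered pairs, either they are opposite, or some point belongs to only one of them. In the second case, condition on all other points. If both pairs lie in the disk and their directions differ by less than $\delta$, this point lies in a sector of area $O(\delta\ell^2)$, which has probability $O(K\delta\ell^2)$. So a given disk is bad with probability $O(\ell^{12}\cdot K\delta\ell^2)\le1/K$.

Take two integer points of $Q$ at distance at least $K\ell-2$, and divide the segment between them into $\lfloor K/4\rfloor$ equal parts. The disks of radius $\ell+1$ around the division points, including the ends, are more than $2$ apart. Thus they depend on disjoint sets of points, and all are bad with probability at most $K^{-K/4}$. There are $O(n^3)$ choices of $\ell$ and of the two integer points. So with probability at least $1-n^{-10}$, every choice yields a disk that is not bad.

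Finally, given a segment of length $K\ell$ in $Q$, round its ends to the nearest integer points. The center of the resulting disk is within distance $1$ of a point of the given segment. The disk of radius $\ell$ around this point is generic.
\end{proof}

\subsection{Random Points in a Square}

\begin{theorem}\label{thm:random}
There is an absolute constant $c$ with the following property. Fix $a\ge1$, and draw $n$ red and $n$ blue points independently from a density on $[0,1]^2$ with values in $[1/a,a]$. Then, with probability $1-O(n^{-10})$,
\[ bn(\MNC)\le\frac{(\log n)^c}{\sqrt n}. \]
\end{theorem}

\begin{proof}
Here implied constants may depend on $a$, and we may assume that $n$ is large. We use~\cite[Theorem~1.1]{GS}: with probability $1-O(n^{-10})$, the empirical measure of $n$ such points can be coupled with the underlying distribution so that no mass moves farther than $O((\log n)^{3/4}/\sqrt n)$. Composing the couplings for the two colors gives a fractional matching with edges of this length. By Birkhoff's theorem there is also such a matching $M_0$.

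Scale the square by $N=\lfloor\sqrt n/\log n\rfloor$, so that $bn(M_0)\le1$, and let $K=\lceil\log^3n\rceil$. The expected number of points in a unit cell is $\Theta(\log^2n)$. By the Chernoff bound, (R1) holds with probability $1-O(n^{-10})$. Condition on any assignment of the points to cells that satisfies (R1). The points remain independent and have densities at most $a^2\le K$, so Lemma~\ref{lem:random} applies.

Thus, with probability $1-O(n^{-10})$, the matching $M_0$ exists and $P$ is $K$-regular. Theorem~\ref{thm:main} then gives $bn(\MNC)\le K^{c_0}/N$ in the original scale.
\end{proof}

\subsection{Perturbed Points}

\begin{theorem}\label{thm:smooth}
There is an absolute constant $c$ with the following property. Let $n\ge2$, and let $n$ red and $n$ blue points lie in a square divided into cells of side $\lambda$. Suppose that each cell contains between $1$ and $m$ points, and that there is a matching with bottleneck at most $\lambda$. Move each point independently to a uniformly random position within distance $\sigma$ of it, where $0<\sigma\le\lambda$. Then, with probability at least $1-n^{-10}$, the perturbed points satisfy
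\[ bn(\MNC)\le\lambda\left(\frac{2m\lambda\log n}{\sigma}\right)^{c}. \]
\end{theorem}

\begin{proof}
Assume that $\lambda=1$, and enlarge the square by $1$ on each side so that it contains the perturbed points. If its side is less than $5$, any non-crossing matching will do. Otherwise divide it into equal cells of side between $5$ and $10$. Each new cell contains an old cell together with its $1$-neighborhood, so it always contains between $1$ and $O(m)$ perturbed points. The given matching has bottleneck at most $3$ after the perturbation.

Scale the new cells to unit size. Then Lemma~\ref{lem:random} and Theorem~\ref{thm:main} apply with $K=O(m+\sigma^{-2}+\log n)$.
\end{proof}

\noindent\textbf{Remarks.}
\textbf{1.} The perturbation in Theorem~\ref{thm:smooth} cannot be omitted. For the sets of Theorem~\ref{thm:lower} with $k$ even, a perturbation of size $1/\log n$ reduces $bn(\MNC)$ from $\Omega(\sqrt n)$ to $(\log n)^{O(1)}$ with high probability.\\
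\textbf{2.} Theorem~\ref{thm:main} does not increase the total length. So the matching in Theorem~\ref{thm:random} can be chosen no longer than any given matching with bottleneck at most $(\log n)/\sqrt n$.\\
\textbf{3.} We do not know whether Theorem~\ref{thm:random} holds with the bound $O((\log n)^{3/4}/\sqrt n)$, which would make the ratio $bn(\MNC)/bn(\MC)$ bounded for random points. We also do not know how to find our matching in polynomial time.

\end{document}
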